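\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Push}{Push}

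\begin{document}

\title{Recognition of discrete subgroups of $\SL_2(\C)$ is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a number field $K$ for which it is PSPACE-hard to decide whether a finite subset of $\SL_2(K)$ generates a discrete subgroup of $\SL_2(\C)$. The problem remains PSPACE-hard if the group is known to be either geometrically finite or dense. We also show that membership, freeness and finite index are PSPACE-hard for finitely generated subgroups of a fixed lattice in $\PSL_2(\C)$.
\end{abstract}

\maketitle

\section{Introduction}

Discreteness in $\SL_2(\R)$ can be decided by repeatedly replacing generators with shorter ones. For two generators this is the algorithm of Gilman and Maskit \cite{gilman-maskit}, for which Jiang proved a polynomial complexity bound \cite{jiang}. The constructive membership problem for such groups was solved by Eick, Kirschmer and Leedham-Green \cite{eick} and by Kirschmer and R\"uther \cite{kirschmer}. Markowitz \cite{markowitz} solved both problems for any number of generators, with an algorithm that also returns a certificate for its answer. For integer matrices, Lohrey showed that membership can be decided in polynomial time \cite{lohrey}.

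The corresponding problem for $\SL_2(\C)$ is a long-standing one; see \cite{elzenaar,kapovich-survey}. Following Riley \cite{riley}, one can search in parallel for a finite-sided fundamental polyhedron and for a violation of J{\o}rgensen's inequality \cite{jorgensen}. For non-elementary groups, this search fails to halt only when the group is discrete and geometrically infinite. Kapovich \cite{kapovich} proved that discreteness is undecidable in the Blum--Shub--Smale model, where the input consists of arbitrary complex numbers. His theorem does not apply to algebraic entries, which is the setting of the exact implementations. There decidability is open, and we know of no earlier hardness result.

Geometrically infinite groups are usually regarded as the obstacle, so one might hope that a replacement method deals efficiently with all other groups. In this paper we show that no method does, unless $\mathrm{P}=\PSPACE$.

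\begin{theoremx}\label{recognition}
There is a number field $K\subset\C$ for which the following problem is $\PSPACE$-hard: given a finite subset of $\PSL_2(K)$, decide whether the group $G$ that it generates is discrete in $\PSL_2(\C)$. The problem remains $\PSPACE$-hard under the promise that one of the following holds:
\begin{enumerate}
\item $G$ is discrete, geometrically finite and free;
\item $G$ is dense in $\PSL_2(\C)$ and is not free.
\end{enumerate}
\end{theoremx}

A subgroup of $\SL_2(\C)$ is discrete if and only if its image in $\PSL_2(\C)$ is, so discreteness is also $\PSPACE$-hard for subsets of $\SL_2(K)$. It follows that, unless $\mathrm{NP}=\PSPACE$, neither discreteness nor indiscreteness has certificates of polynomial size that can be checked in polynomial time. This is so even for the groups in Theorem~\ref{recognition}, on which Riley's search halts.

Membership in finitely generated subgroups of a $3$-manifold group is decidable, by Friedl and Wilton \cite{friedl-wilton}. Our construction gives a lower bound for this problem and two related ones.

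\begin{theoremx}\label{membership}
There is a lattice $\Delta$ of $\PSL_2(\C)$, contained in $\PSL_2(K)$, for which each of the following is $\PSPACE$-hard. Given a finite subset of $\Delta$ generating a group $G$, decide whether
\begin{enumerate}
\item a given element of $\Delta$ lies in $G$;
\item $G$ is free;
\item $G$ has finite index in $\Delta$.
\end{enumerate}
\end{theoremx}

The proof uses the fact that a few short matrices can determine an exponentially long region of a hyperbolic $3$-manifold. We first find an automorphism $\alpha$ of a free group whose iterates, acting on permutation representations, carry out polynomial-space computations. We then build $\alpha$ into a link complement $\Hyp/\Delta$. Each computation defines an infinite cover of this manifold, with one level for each step, and we let $H$ be the group generated by the loops in a bounded number of levels.

If the computation rejects, then the cover is the product of a surface with $\R$, and the limit set of $H$ is the whole sphere. If it accepts, then one strand of the link closes up at the accepting step and creates a rank two cusp. We show that these cusps keep the limit set of $H$ below a horizontal line of at most exponential height. Powers of a parabolic element have small entries, so we can afford to place one more generator above this line. The resulting group is discrete exactly when the computation accepts.

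The ingredients of Section~\ref{sec:auto} are known. They are reversible circuits \cite{bennett,toffoli}, the tree traversal of Lange, McKenzie and Tapp \cite{lmt} (see also Eppstein \cite{eppstein}), and computation in a finite simple group \cite{barrington,maurer-rhodes}. Kuperberg and Samperton \cite{kuperberg-samperton} used the action of mapping classes on finite quotients to simulate reversible circuits, and deduced that certain counting invariants of $3$-manifolds are hard to compute. The idea of separating virtual fibres from geometrically finite surfaces by means of closed orbits of a flow is due to Cooper, Long and Reid \cite{clr}.

\section{Preliminaries}

\subsection{Notation}
The following conventions hold throughout.
\begin{itemize}
\item An element of a fixed number field is given by its coordinates in a fixed $\Q$-basis, written in binary. Hardness refers to polynomial-time many-one reductions. Recall that $\PSPACE$ is closed under complements.
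\item Permutations act on the right, as does a fundamental group on the fibre of a cover. Isometries act on the left.
\item $\Hyp=\C\times(0,\infty)$ is the upper half-space, $d$ is its metric, and $o=(0,1)$. The \emph{height} of $(z,r)$ is $r$.
\item $c_h$ is the lower left entry of $h\in\PSL_2(\C)$, defined up to sign.
\item A \emph{constant} depends only on the objects fixed in Sections \ref{sec:auto} and \ref{sec:lattice}, and not on the input. The same applies to the constants implied by $O(\cdot)$.
\end{itemize}

\subsection{Kleinian groups}
The next result combines the tameness theorem \cite{agol,calegari-gabai} with the covering theorem \cite{canary}.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a finitely generated subgroup of a torsion-free lattice $\Delta$ of $\PSL_2(\C)$. Either $H$ is geometrically finite, or there are finite index subgroups $H_1\le H$ and $\Delta_1\le\Delta$ such that $H_1$ is normal in $\Delta_1$ and $\Delta_1/H_1\cong\Z$.
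\end{theorem}

We also need two standard properties of convex cores. For the first see \cite{bers,epstein-marden}, and for the second see \cite{bowditch}.

\begin{theorem}\label{thm:core}
Let $H$ be a torsion-free geometrically finite Kleinian group with $m$ generators, whose limit set does not lie in a circle. Let $\cC\subset\Hyp$ be the convex hull of the limit set.
\begin{enumerate}
\item With its path metric, $\partial\cC/H$ is a complete hyperbolic surface of area at most $4\pi(m-1)$.
\item For every $\e>0$, the points of $\cC/H$ at which $\Hyp/H$ has injectivity radius at least $\e$ form a compact set.
\end{enumerate}
\end{theorem}

Finally we recall Shimizu's Lemma \cite[II.C]{maskit}: in a discrete group containing $z\mapsto z+1$, every element $h$ satisfies $c_h=0$ or $|c_h|\ge1$.

\section{An automorphism of a free group}\label{sec:auto}

We begin by putting polynomial-space computation into a rigid reversible form.

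\begin{lemma}\label{lem:circuit}
Let $\mathcal L$ be a language in $\PSPACE$. From a word $x$ one can compute in polynomial time a finite set $J$, an element $j_0\in J$, a vector $z_0\in\mathbb F_2^J$, and formulas for a permutation $R$ of $\mathbb F_2^J$ and for its inverse, such that the following hold.
\begin{enumerate}
\item Each of the two formulas has the form
\[
z\mapsto z\circ s_0+y\cdot(z\circ s_1)\cdot(z\circ s_2),
\]
where $s_0,s_1,s_2$ are permutations of $J$, $y\in\mathbb F_2^J$, and the operations are pointwise.
\item $x\in\mathcal L$ if and only if $(R^kz_0)(j_0)=0$ for some $k\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic machine for $\mathcal L$ with a unique accepting configuration, which has no successor. Form the graph whose vertices are the configurations within the space bound, joining each to its successor if it has one. The degrees are bounded by some $b$ independent of $x$. The component of the accepting configuration is a tree, and it contains the initial configuration if and only if $x\in\mathcal L$.

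Give each vertex $b$ ports indexed by $\Z/b$, and assign the ends of edges to ports in a way that is computable in polynomial time. Define a permutation $E$ of the ports: move to the other end of the edge if the port is in use, and then add $1$ to the index. The ports of a tree form a single cycle of $E$. Fix a port $e_0$ of the accepting configuration. Then $x\in\mathcal L$ if and only if the orbit of $e_0$ contains a port of the initial configuration.

Encode ports by binary strings of equal length, and let $E$ fix all other strings. Both $E$ and $E^{-1}$ have Boolean circuits of polynomial size. A \emph{Toffoli gate} adds the product of two bits to a third bit. By Bennett's method \cite{bennett,toffoli}, we can construct a sequence of Toffoli gates that sends $(e,a)$ to $(Ee,a)$ for all $e$, where $a$ is a fixed string of auxiliary bits. Indeed, one computes $Ee$ in an empty register, erases $e$ by adding $E^{-1}(Ee)$ to it, and swaps the two registers. We precede these gates by gates that compute, and then erase, a flag bit equal to $0$ exactly when $e$ is a port of the initial configuration. Call the whole sequence $G_0,\dots,G_{l-1}$, and let $I$ index the bits on which it acts.

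Let $J=I\times\Z/l$, and regard $z\in\mathbb F_2^J$ as a sequence of layers $z(\cdot,i)\in\mathbb F_2^I$. Define
\[
(Rz)(\cdot,i+1)=G_i\bigl(z(\cdot,i)\bigr).
\]
This has the form in (1). The map $s_0$ lowers the layer by one, $y$ marks the target of $G_i$ in layer $i+1$, and $s_1,s_2$ are any permutations sending this target to the two controls of $G_i$ in layer $i$, for every $i$. Each $G_i$ is an involution, so $R^{-1}$ has the same form.

Let layer $i$ of $z_0$ be $G_{i-1}\cdots G_0(e_0,a)$, for $0\le i<l$. As $k$ ranges over $\Z$, layer $i$ of $R^kz_0$ ranges over the strings $G_{i-1}\cdots G_0(e,a)$ with $e$ in the orbit of $e_0$. Hence (2) holds if $j_0$ is the flag bit in a layer where it has just been computed.
\end{proof}

\begin{proposition}\label{prop:auto}
There are a free group $F$ of rank $12$, a basis element $u$, and an automorphism $\alpha$ of $F$ for which the following problem is $\PSPACE$-hard. Given a homomorphism $\sigma\colon F\to S_n$, by the images of the basis, decide whether $\sigma(\alpha^k(u))$ fixes the point $1$ for some $k\in\Z$.
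\end{proposition}

\begin{proof}
Let $\iota=(1\,2)(3\,4)\in A_5$, and fix two generators of $A_5$. By the theorem of Maurer and Rhodes \cite{maurer-rhodes}, every function $A_5^4\to A_5$ is given by a word in the four variables and these two generators. Choose such a word $\Phi$ satisfying
\[
\Phi(\iota^{b_0},\iota^{b_1},\iota^{b_2},\iota^{b_3})=\iota^{\,b_0+b_1b_2b_3}\qquad\text{for all }b_0,\dots,b_3\in\mathbb F_2 .
\]
Let $F$ have basis $u,\tilde u,a_1,a_2,S_0,S_1,S_2,Y,S_0',S_1',S_2',Y'$. For $f\in F$ define
\[
W(f)=\Phi(S_0fS_0^{-1},\,Y,\,S_1fS_1^{-1},\,S_2fS_2^{-1}),
\]
with $a_1,a_2$ in place of the generators of $A_5$. Define $W'(f)$ in the same way using the primed letters. Let $\alpha$ fix the last ten basis elements, and set
\[
\alpha(u)=\tilde u\,W(u),\qquad \alpha(\tilde u)=u\,W'(\alpha(u))^{-1}.
\]
The image of $\alpha$ contains $u$, and hence $\tilde u$, so $\alpha$ is an automorphism.

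Take the data of Lemma~\ref{lem:circuit}. We define an action $\sigma$ of $F$ on $J\times\{1,\dots,5\}$. For $z\in\mathbb F_2^J$, let $\hat z$ act on $\{j\}\times\{1,\dots,5\}$ by $\iota^{z(j)}$. For a permutation $s$ of $J$, let $\hat s$ send $(j,b)$ to $(s(j),b)$. Then $\hat s\hat z\hat s^{-1}=\widehat{z\circ s}$. Let $a_1,a_2$ act on the second coordinate by the chosen generators of $A_5$. Let $S_i$ and $Y$ act by $\hat s_i$ and $\hat y$, taken from the formula for $R$, and let the primed letters act likewise using the formula for $R^{-1}$. Finally set $\sigma(u)=\hat z_0$ and $\sigma(\tilde u)=1$.

If $\sigma(f)=\hat z$, then $\sigma(W(f))=\widehat{Rz}$ and $\sigma(W'(f))=\widehat{R^{-1}z}$. So $\sigma\circ\alpha$ is obtained from $\sigma$ by replacing $z_0$ with $Rz_0$. Both sequences $\sigma\circ\alpha^k$ and $R^kz_0$ are periodic, so $\sigma(\alpha^k(u))=\widehat{R^kz_0}$ for all $k\in\Z$. This permutation fixes $(j_0,1)$ if and only if $(R^kz_0)(j_0)=0$. We number the points so that $(j_0,1)$ comes first.
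\end{proof}

\section{The lattice}\label{sec:lattice}

\subsection{A surface bundle}
Let $V'$ be a handlebody with fundamental group $F$, and let $D$ be a disc in $\partial V'$ containing the base point $*$. Every automorphism of $F$ is realised by sliding, exchanging and inverting handles. So there is an orientation-preserving diffeomorphism $\varphi$ of $V'$ that induces $\alpha$ and is the identity near $D$.

Attach a $1$-handle to $V'$ along two discs in the interior of $D$ that miss $*$, and extend $\varphi$ by the identity. Call the new handlebody $V$ and its boundary $\Sigma$. Let $D'$ be what remains of $D$, and let $A=S^1\times[0,1]$ be the side of the new handle. Then $\pi_1V=F*\gen w$, where the loop $w$ runs in $D'\cup A$ and crosses $A$ once from $S^1\times\{0\}$ to $S^1\times\{1\}$. The core curve of $A$ and all loops in $D'$ are trivial in $\pi_1V$.

Let $M_0$ be the mapping torus of $\varphi|_\Sigma$, with projection $\tau\colon M_0\to\R/\Z$. We identify $\Sigma$ with the fibre $\tau=0$. Note that $M_0$ contains the product $(D'\cup A)\times\R/\Z$. Let $t$ be the loop $\{*\}\times\R/\Z$. With a suitable convention for the gluing, the inclusion of $M_0$ in the mapping torus of $V$ induces a surjection from $\pi_1M_0$ onto
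\[
Q=\gen{F,w,t\mid tft^{-1}=\alpha(f)\text{ for }f\in F,\ tw=wt}.
\]

Choose a smooth nondecreasing function $\theta\colon A\to[0,1]$ of the second coordinate. We take it to be $0$ near one end and $1$ near the other, with $d\theta\ne0$ wherever $0<\theta<1$. We regard $d\theta$ as a closed $1$-form on $M_0$ supported in $A\times\R/\Z$.

\subsection{A link}
We remove three knots from $M_0$. The first is $L_0=\{v\}\times\R/\Z$, where $v\in D'$ is close to $*$. The other two will avoid the product of $\R/\Z$ with a small disc containing $v$ and $*$.

For the second, fix $x\in S^1$. Choose a simple arc in $\Sigma$ from $(x,0)$ to $(x,1)$, outside the interior of $A$, which represents $u$ when its ends are joined to $*$ in $D'$. Let $L_1$ follow this arc in the fibre $\tau=0$, and then return from $(x,1)$ to $(x,0)$ across $A\times\R/\Z$ along the graph $\tau=1-\theta$. The image of $L_1$ in $Q$ is $uw^{-1}t$, and
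\begin{equation}\label{eq:L1}
d\tau=-d\theta\ge0\quad\text{along }L_1 .
\end{equation}

\begin{lemma}\label{lem:hyperbolic}
There is a knot $L_2$, disjoint from $L_0$ and $L_1$, along which $d\tau>0$ and $d\theta\ge0$, such that $M_0\setminus(L_0\cup L_1\cup L_2)$ is hyperbolic of finite volume.
\end{lemma}

\begin{proof}
Choose $z\in D'$ away from $v$, $*$ and the arc above. A small isotopy supported near the fibre $\tau=0$ makes $L_1$ transverse to all fibres, meeting each once. The fibre $\tau=1/2$ meets $L_1$ in a point $b\in A$. The complement of $L_0$, $L_1$ and $\{z\}\times\R/\Z$ is then the mapping torus of a mapping class $f$ of $\Sigma\setminus\{v,b,z\}$.

Given a loop $\gamma$ in $\Sigma\setminus\{v,b\}$ based at $z$, let $L_2$ run through $\gamma$ during a short time interval about $\tau=1/2$ and stay at $z$ otherwise. This replaces $f$ with $f\circ\Push(\gamma)$, where $\Push$ is the point-pushing map. The required inequalities hold if $\gamma$ is a concatenation of loops in $Y=\Sigma\setminus(\operatorname{int}A\cup\{v\})$ and positive powers of $w$. By Thurston's hyperbolisation theorem for mapping tori \cite{otal}, it suffices to find such a $\gamma$ for which $f\circ\Push(\gamma)$ is pseudo-Anosov.

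Let $\gamma_0$ be a loop that fills $Y$. We claim that $\gamma_1=\gamma_0^Nw$ fills $\Sigma\setminus\{v,b\}$ for large $N$. Fix a hyperbolic metric on this surface. Since $A\setminus\{b\}$ is a pair of pants, the only simple closed geodesics that miss the geodesic of $\gamma_0$ are the two ends of $A$. These have algebraic intersection $\pm1$ with $\gamma_1$. Every other simple closed geodesic crosses the geodesic of $\gamma_0$. The angle is bounded away from zero, because the latter geodesic is not simple. For large $N$, the geodesic of $\gamma_1$ follows that of $\gamma_0$ arbitrarily closely for arbitrarily many periods, so it crosses all of these curves too. This proves the claim.

By Kra's theorem \cite{kra}, $\psi=\Push(\gamma_1)$ is pseudo-Anosov. Let $\psi^+$ and $\psi^-$ be its attracting and repelling laminations. The stabiliser of $\psi^+$ is virtually cyclic, whereas the pushes along loops in $Y$ form a non-abelian free group. So there is a loop $\gamma_2$ in $Y$, possibly trivial, such that $f'=f\circ\Push(\gamma_2)$ satisfies $f'(\psi^+)\ne\psi^-$. The curve complex is hyperbolic and $\psi$ acts on it loxodromically \cite{masur-minsky}. Hence for large $j$ the element $f'\psi^j$ is also loxodromic, and is therefore pseudo-Anosov.
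\end{proof}

Let $L=L_0\cup L_1\cup L_2$, let $M=M_0\setminus L$, and let $\Delta=\pi_1M$. Write $q\colon\Delta\to Q$ for the composite surjection. It kills the meridians of $L$. Let $p$ be a meridian of $L_0$, so that $\gen{p,t}$ is a peripheral subgroup. Let $\Pi=\gen{\mu,\beta}\cong\Z^2$ be a peripheral subgroup for $L_1$, with meridian $\mu$ and longitude $\beta$. Thus
\[
q(p)=q(\mu)=1,\qquad q(t)=t,\qquad q(\beta)=uw^{-1}t .
\]
We identify $\Delta$ with its holonomy group. After conjugating, and replacing $p$ with its inverse if necessary, we may assume that $\Delta\le\PSL_2(K)$ for a number field $K$ \cite[Chapter 3]{maclachlan-reid}, and that
\[
p(z)=z+1,\qquad t(z)=z+\omega,\qquad \im\omega>0 .
\]
The stabiliser of $\infty$ in $\Delta$ is $\gen{p,t}$. These are the field and the lattice of Theorems \ref{recognition} and~\ref{membership}.

\section{The subgroup defined by a computation}\label{sec:cover}

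Fix a homomorphism $\sigma\colon F\to S_n$, and write $\sigma_k=\sigma\circ\alpha^k$. This sequence has a period $P\le(n!)^{12}$.

\begin{definition}
An integer $k$ is an \emph{event} if $\sigma_k(u)$ fixes $1$.
\end{definition}

If there is an event, then there is one among any $P$ consecutive integers. Deciding whether there is an event is $\PSPACE$-hard, by Proposition~\ref{prop:auto}.

\subsection{A cover of $M$}
Let $X=\{1,\dots,n\}\times\Z$. The \emph{level} of $(i,k)$ is $k$. Put $e_1=1$, and $e_i=0$ for $i>1$. The formulas
\[
(i,k)\,t=(i,k+1),\qquad (i,k)\,f=(i\,\sigma_k(f),k)\quad(f\in F),\qquad (i,k)\,w=(i,k+e_i)
\]
respect the relations of $Q$. They define an action of $Q$ on $X$, and hence an action of $\Delta$. The element $t^P$ acts centrally. We have
\begin{equation}\label{eq:beta}
(i,k)\,\beta=(i',\,k+1-e_{i'}),\qquad\text{where }i'=i\,\sigma_k(u).
\end{equation}
In particular, if $k$ is an event, then $\Pi$ fixes $(1,k)$.

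Let $x_0=(1,0)$, and let $\Delta_\sigma$ be its stabiliser in $\Delta$. For $\gamma\in\Delta$, let $\ell(\gamma)$ be the level of $x_0\gamma$. Note that $\ell(h\gamma)=\ell(\gamma)$ for $h\in\Delta_\sigma$. The subgroup
\[
\Delta'=\{\gamma\in\Delta: x_0\gamma\in\{1\}\times P\Z\}
\]
has finite index in $\Delta$, and $\ell$ restricts to a nonzero homomorphism $\Delta'\to\Z$ with kernel $\Delta_\sigma$.

Let $Z_0\to M_0$ be the cover, possibly disconnected, whose fibre over $*$ is $X$. Let $Z\subset Z_0$ be the preimage of $M$. Then $\pi_1(Z,x_0)=\Delta_\sigma$. The action of $t^P$ defines a deck transformation $T$ of $Z_0$, and $Z_0/\gen T$ is compact.

\begin{lemma}\label{lem:xi}
There is a smooth function $\xi\colon Z_0\to\R$ that agrees with the level on $X$ and satisfies $d\xi=d\tau+e\,d\theta$, where $e$ is a locally constant function with values in $\{0,1\}$ on the preimage of $A\times\R/\Z$.
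\end{lemma}

\begin{proof}
Let $M_1$ be $M_0$ with the interior of $A\times\R/\Z$ removed. The image of $\pi_1M_1$ in $Q$ lies in $\gen{F,t}$, so a loop in $M_1$ changes every level by the integral of $d\tau$ along it. Hence, over $M_1$, the form $d\tau$ has a primitive $\xi$ that agrees with the level on $X$.

The image of $\pi_1(A\times\R/\Z)$ in $Q$ is $\gen t$. So the preimage of $A\times\R/\Z$ consists of $n$ copies of $A\times\R$. We number them so that the lift of $w$ starting at $(i,k)$ crosses the $i$-th copy. On this copy let $\tilde\tau$ be the primitive of $d\tau$ that agrees with $\xi$ on the side $\theta=0$. The lift of $w$ ends at $(i,k+e_i)$, so $\xi=\tilde\tau+e_i$ on the side $\theta=1$. Extend $\xi$ by $\tilde\tau+e_i\theta$.
\end{proof}

Observe that $\xi\circ T=\xi+P$. Also $d\xi$ takes the value $1$ on the suspension flow, so $\xi$ is a submersion. Let $Z^+$ be the union of $Z$ with the compact components of the preimage of $L$.

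\begin{lemma}\label{lem:product}
Each compact component of the preimage of $L$ lies in $\xi^{-1}(k)$ for some event $k$. There is a function $\xi'$ on $Z_0$, with $|\xi'-\xi|\le1$, whose restriction to $Z^+$ is a trivial fibre bundle over $\R$. Each component of the fibre is a punctured surface.
\end{lemma}

\begin{proof}
Along the lifts of $L_0$ and $L_2$ we have $d\xi>0$. Along the lifts of $L_1$ we have $d\xi=(1-e)\,d\tau\ge0$, by \eqref{eq:L1}. The lifts of $L_1$ correspond to the orbits of $\beta$ on $X$. By \eqref{eq:beta}, two consecutive steps of an orbit preserve the level only if the orbit is the single point $(1,k)$ for an event $k$. This proves the first statement, and shows that $\xi$ is unbounded along every other lift.

Let $L'$ be the image in $Z_0/\gen T$ of the non-compact lifts of $L$. It is a finite union of oriented circles. On each of them $d\xi\ge0$, and the zero set of $d\xi$ is a proper closed subset. So there is a smooth function $g$ on $Z_0/\gen T$ whose derivative along $L'$ is positive on these zero sets. For small $\eta>0$, the function $\xi'=\xi+\eta g$ is a submersion, has positive derivative along $L'$, and satisfies $|\xi'-\xi|\le1$.

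By Ehresmann's theorem, $\xi'$ makes the pair $(Z_0/\gen T,L')$ a fibre bundle over $\R/P\Z$. Its pullback to $\R$ is trivial. Every component of $Z_0$ contains a lift of $L_0$, which gives the punctures.
\end{proof}

\subsection{The subgroup $H$}
Given a finite symmetric generating set $\cS$ of $\Delta$ and an integer $\kappa>0$, consider the graph whose vertices are the points of $X$ with level in $[-\kappa,\kappa]$. It has an edge labelled $s\in\cS$ from $x$ to $xs$ whenever both points are vertices. Let $H\le\Delta_\sigma$ be the group of elements that label closed paths at $x_0$.

\begin{lemma}\label{lem:window}
We can choose $\cS$ containing $p$, and constants $\kappa$ and $\kappa'$, independently of $\sigma$, so that the following hold.
\begin{enumerate}
\item Every loop in $Z$ based at $x_0$ on which $|\xi|\le2$ represents an element of $H$.
\item Every element of $H$ is represented by a loop in $Z$ on which $|\xi|\le\kappa'$.
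\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $M_0$. By Lemma~\ref{lem:xi}, $|d\xi|$ is bounded by a constant $C_0$. Let $M_c$ be the complement of a thin open tubular neighbourhood of $L$, so that $M$ deformation retracts onto $M_c$ along tracks of length at most $1$. Let $r$ be the diameter of $M_c$ in its path metric. Let $\cS$ consist of $p^{\pm1}$ and the finitely many classes of loops in $M_c$ of length at most $2r+1$.

A loop as in (1) can be retracted to a loop over $M_c$ on which $|\xi|\le2+C_0$. Cut it into arcs of length at most $1$, and join each cut point to a point of $X$ by a path over $M_c$ of length at most $r$. This writes the loop as a path with labels in $\cS$ through points whose level has absolute value at most $2+C_0(1+r)$. We take $\kappa$ to be at least this number.

For (2), represent each element of $\cS$ by a fixed loop in $M$. Along a lift of such a loop, $\xi$ varies by at most a constant.
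\end{proof}

We fix these choices. Since $x_0p=x_0$, the group $H$ contains $p$. Since $p^at^j$ fixes $x_0$ only for $j=0$, the stabiliser of $\infty$ in $H$ is $\gen p$.

The graph has $O(n)$ vertices, and it is determined by $\sigma_k$ for a bounded range of $k$. Using a spanning tree, we can compute in polynomial time a generating set of $H$ consisting of $m=O(n)$ words of length $O(n)$ in $\cS$. We take this set to be symmetric. The corresponding matrices have $O(n)$ bits, and their entries are bounded in absolute value by some $B\ge2$ with $B=2^{O(n)}$.

\begin{definition}
The homomorphism $\sigma$ is \emph{admissible} if there is no event $k$ with $|k|\le\kappa'+2$.
\end{definition}

\begin{proposition}\label{prop:H}
If there is no event, then $H=\Delta_\sigma$. If $\sigma$ is admissible, then $H$ is free.
\end{proposition}

\begin{proof}
If there is no event, then $Z=Z^+$. By Lemma~\ref{lem:product}, every loop at $x_0$ is homotopic to a loop in the level set of $\xi'$ through $x_0$. We have $|\xi|\le2$ on this set, so the first statement follows from Lemma~\ref{lem:window}(1).

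Suppose $\sigma$ is admissible. The region $N=\{|\xi'|\le\kappa'+1\}$ of $Z^+$ meets no compact lift of $L$, so $N\subset Z$. The inclusion of $N$ in $Z^+$ is a homotopy equivalence. Hence $\pi_1(N,x_0)$ is free and injects into $\pi_1(Z,x_0)$. Its image contains $H$, by Lemma~\ref{lem:window}(2).
\end{proof}

\section{A bound on the limit set}\label{sec:bound}

In this section $\sigma$ is admissible and has an event. Our aim is the following estimate.

\begin{proposition}\label{prop:bound}
There is a constant $C$ such that $\im h(\infty)\le2^{Cn^2}$ for all $h\in H\setminus\gen p$.
\end{proposition}

The idea is that the convex core of $H$ cannot fill the rank two cusp created by an event. So in every period that the core reaches it must have some boundary, and the total area of the boundary is $O(n)$.

\begin{lemma}\label{lem:gf}
The group $H$ is geometrically finite.
\end{lemma}

\begin{proof}
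Suppose not. Take $H_1$ and $\Delta_1$ as in Theorem~\ref{thm:dichotomy}, and let $\Delta_2=\Delta_1\cap\Delta'$. The homomorphism $\ell$ is nonzero on $\Delta_2$ and factors through $\Delta_2/H_1\cong\Z$. Therefore $\Delta_2\cap\Delta_\sigma=H_1$. If $k$ is an event, then $t^k\Pi t^{-k}\le\Delta_\sigma$, so $H_1$ contains $\Z^2$. But $H$ is free.
\end{proof}

Let $\mathcal G$ be the graph with vertex set $H(\infty)$ and an edge from $h(\infty)$ to $hs(\infty)$ for each $h\in H$ and each of our generators $s$ with $s(\infty)\ne\infty$. It is connected.

\begin{lemma}\label{lem:dense}
Suppose $y=\im h(\infty)>B$ for some $h\in H\setminus\gen p$. Then every closed interval of length $B$ in $[B,y]$ contains the imaginary part of a point of $H(\infty)$.
\end{lemma}

\begin{proof}
We use Shimizu's Lemma in $\Delta$. If both ends of an edge of $\mathcal G$ are finite, then
\[
|h(\infty)-hs(\infty)|=\frac{|c_s|}{|c_h|\,|c_{hs}|}\le B .
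\]
The neighbours of $\infty$ have the form $p^as(\infty)$, and $|s(\infty)|\le B$. A shortest path from $h(\infty)$ to $\infty$ therefore descends from imaginary part $y$ to imaginary part at most $B$, in steps of size at most $B$.
\end{proof}

Proposition~\ref{prop:bound} is vacuous if $H=\gen p$. If $H\ne\gen p$ and its limit set $\Lambda$ lies in a circle, then this circle is a horizontal line, so $\im h(\infty)\le B$ for all $h\in H\setminus\gen p$. We may thus assume that Theorem~\ref{thm:core} applies. Let $\cC$ be the convex hull of $\Lambda$.

Fix a constant $\rho$ that exceeds $d(o,\gamma o)$ for $\gamma\in\{t,\mu,\beta\}$, and that exceeds $d(o,(z,1))$ for all $z$ with $|z|\le1+|\omega|$. Fix a constant $\e\in(0,1)$ such that every nontrivial element of $\Delta$ moves every point within $\rho$ of $\Delta o$ by more than $2\e$.

\begin{lemma}\label{lem:exit}
Let $\zeta\in H(\infty)$ be finite, and let $j=\lfloor\im\zeta/\im\omega\rfloor$. There exist $x\in\partial\cC$ and $\delta\in\Delta$ such that $d(x,\delta o)\le\rho$ and $j\le\ell(\delta)<j+P$.
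\end{lemma}

\begin{proof}
The point $(\zeta,1)$ lies on the geodesic from $\infty$ to $\zeta$, so it lies in $\cC$. It is within $\rho$ of $p^at^jo$ for some $a\in\Z$. Choose an event $k$ with $j\le k<j+P$, and put $\gamma=p^at^k$. Consider the elements
\[
p^at^i\quad(j\le i\le k)\qquad\text{and}\qquad\gamma\lambda\quad(\lambda\in\Pi).
\]
On all of them $\ell$ takes values in $[j,k]$, since $\Pi$ fixes $x_0\gamma=(1,k)$. Join $(\zeta,1)$ to $p^at^jo$ by a geodesic segment. Also join $\delta o$ to $\delta'o$ whenever $\delta$ and $\delta'$ are among these elements and $\delta^{-1}\delta'\in\{t,\mu,\beta\}$. The union of these segments is connected and meets $\cC$, and each of its points is within $\rho$ of one of the points $\delta o$. It suffices to show that the union is not contained in $\cC$.

Otherwise $\gamma\Pi o\subset\cC$. By Lemma~\ref{lem:gf} and Theorem~\ref{thm:core}(2), the set $\Delta o\cap\cC$ consists of finitely many $H$-orbits. So $H\cap\gamma\Pi\gamma^{-1}$ has finite index in $\gamma\Pi\gamma^{-1}\cong\Z^2$. This is impossible, as $H$ is free.
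\end{proof}

A point of $\partial\cC$ is \emph{thick} if the ball of radius $\e$ about its image in the surface $\partial\cC/H$ is an embedded disc. Thick points account for a definite amount of area. The next lemma shows that the others can occur at only a limited number of levels.

\begin{lemma}\label{lem:thin}
There is a set of at most $B^{O(1)}$ integers that contains $\ell(\delta)$ whenever $\delta o$ is within $\rho$ of a point of $\partial\cC$ that is not thick.
\end{lemma}

\begin{proof}
Let $x$ be such a point. There is a simple loop of length at most $2\e$ through the image of $x$ that is essential in $\partial\cC/H$. By the choice of $\e$, it lifts to a simple closed curve $\Gamma\subset\partial\cC$. This curve lies in the closed ball $\mathcal B\subset\Hyp$ of radius $\e$ about $x$.

In the Klein model, $\partial\cC\cup\Lambda$ is the boundary sphere of a convex body. The curve $\Gamma$ cuts it into two open discs. Both meet $\Lambda$, since the loop is essential. As $H(\infty)$ is dense in $\Lambda$ and $\mathcal G$ is connected, some edge of $\mathcal G$ has one end in each disc.

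We claim that the geodesic joining these ends meets $\mathcal B$. If not, an affine plane strictly separates the closed segment from $\mathcal B$. The part of the boundary of a convex body that lies in an open half-space is connected. So the two ends are joined in the sphere by a path that avoids $\Gamma$, a contradiction.

Hence there are $h\in H$, a generator $s$, and $r>0$ such that $h^{-1}\delta o$ is within $\rho+1$ of the point $x'=(s(\infty),r)$. By Shimizu's Lemma, every point of $\Delta o$ has height at most $1$. Both $x'$ and $s^{-1}x'$ are within $\rho+1$ of $\Delta o$, and their heights are $r$ and $1/(|c_s|^2r)$. Therefore
\[
e^{-\rho-1}B^{-2}\le r\le e^{\rho+1}.
\]
Since $|s(\infty)|\le B$, it follows that $d(o,h^{-1}\delta o)=O(\log B)$. By comparing volumes, there are at most $B^{O(1)}$ possibilities for $h^{-1}\delta$. Finally, $\ell(\delta)=\ell(h^{-1}\delta)$.
\end{proof}

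\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Only finitely many elements of $\Delta$ move $o$ by at most $2\rho+2$, and each changes levels in $X$ by at most a constant. So there is a constant $C_1\in\Z$ such that
\begin{equation}\label{eq:sep}
d(\delta o,h\delta'o)\le2\rho+2\ \text{ for some }h\in H\quad\Longrightarrow\quad|\ell(\delta)-\ell(\delta')|\le C_1 .
\end{equation}

Suppose $y=\im h(\infty)>B$. In $[B,y]$ choose as many closed intervals of length $B$ as possible, separated by gaps of length at least $(P+C_1+1)\im\omega$. If there are $N$ of them, then
\[
y=O\bigl((N+1)(B+P)\bigr).
\]
Apply Lemmas \ref{lem:dense} and \ref{lem:exit} to each interval. We obtain points $x_1,\dots,x_N\in\partial\cC$ and elements $\delta_1,\dots,\delta_N\in\Delta$ with $d(x_i,\delta_io)\le\rho$, such that any two of the integers $\ell(\delta_i)$ differ by more than $C_1$.

By \eqref{eq:sep}, the balls of radius $\e$ about the images of the $x_i$ in $\partial\cC/H$ are disjoint. If $x_i$ is thick, then its ball has area at least $\pi\e^2$. By Theorem~\ref{thm:core}(1), at most $4m/\e^2$ of the $x_i$ are thick. By Lemma~\ref{lem:thin}, at most $B^{O(1)}$ of them are not. Thus $N=2^{O(n)}$. Since $B=2^{O(n)}$ and $P\le(n!)^{12}$, we conclude that $y=2^{O(n^2)}$.
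\end{proof}

\section{The reduction}\label{sec:reduction}

Fix $\gamma_0\in\Delta$ such that $\zeta_0=\gamma_0(\infty)$ is finite. Let $U_0$ be the open disc of radius $1/3$ about $\zeta_0$. We fix three more elements.
\begin{itemize}
\item $p_0=\gamma_0p\gamma_0^{-1}$. This is a parabolic element of $\ker q$ that fixes $\zeta_0$.
\item $g_0\in\PSL_2(K)$ is loxodromic, with fixed points $\zeta_0$ and $\zeta_0+1/4$. Its multiplier is so large that the discs bounded by the isometric circles of $g_0^{\pm1}$ are disjoint and have closures in $U_0$.
\item $g_1=\gamma_0t^N\gamma_0^{-1}$, where $N$ is so large that the discs bounded by the isometric circles of $g_1^{\pm1}$ have closures in $U_0$.
\end{itemize}

Given $\sigma\colon F\to S_n$, choose an integer $k=2^{O(n^2)}$ such that $\im(\zeta_0+k\omega)\ge2^{Cn^2}+2$, where $C$ is the constant of Proposition~\ref{prop:bound}. Define
\[
U=t^k(U_0),\qquad \bar p=t^kp_0t^{-k},\qquad \bar g_i=t^kg_it^{-k}\quad(i=0,1).
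\]
Since $t^k$ is the translation by $k\omega$, these three matrices have $O(n^2)$ bits. They can be computed in polynomial time, as can the generators of $H$.

\begin{lemma}\label{lem:yes}
Suppose $\sigma$ is admissible and has an event. Then $\bar p\notin H$, and the groups $\gen{H,\bar g_0}$ and $\gen{H,\bar g_1}$ are discrete and free with non-empty domain of discontinuity. The group $\gen{H,\bar g_0}$ is geometrically finite.
\end{lemma}

\begin{proof}
We first show that every nontrivial $h\in H$ moves the closure $\overline U$ off itself. For powers of $p$ this holds because $U$ has diameter $2/3$. Let $h\notin\gen p$ and $z\in\overline U$. By Proposition~\ref{prop:bound} we have $|z-h^{-1}(\infty)|\ge5/3$, so
\[
|h(z)-h(\infty)|=\frac{1}{|c_h|^2\,|z-h^{-1}(\infty)|}<1 .
\]
Applying Proposition~\ref{prop:bound} again gives $\im h(z)<2^{Cn^2}+1$, so $h(z)\notin\overline U$. In particular $\bar p\notin H$, since $\bar p$ fixes the centre of $U$.

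Let $E\subset U$ be the union of the closed discs bounded by the isometric circles of $\bar g_i^{\pm1}$. Every nontrivial power of $\bar g_i$ maps the complement of $E$ into $E$. Therefore every nontrivial element of $H*\gen{\bar g_i}$ maps the non-empty open set $U\setminus E$ either into $E$ or outside $U$. So $\gen{H,\bar g_i}$ is this free product, it is discrete, and it acts discontinuously on $U\setminus E$. It is free by Proposition~\ref{prop:H}. Geometric finiteness of $\gen{H,\bar g_0}$ follows from Lemma~\ref{lem:gf} and the Klein--Maskit combination theorem \cite[VII.C]{maskit}.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose $\sigma$ has no event. Then $\bar p\in H$, the group $\gen{H,\bar g_0}$ is dense in $\PSL_2(\C)$, and $\gen{H,\bar g_1}$ has finite index in $\Delta$. Neither group is free.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:H}, $H=\Delta_\sigma$. This group contains $\ker q$, so it contains $\bar p$.

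The parabolic element $\bar p$ and the loxodromic element $\bar g_0$ have a common fixed point. They generate a non-abelian solvable group, in which the conjugates of $\bar p$ accumulate at the identity. So $\gen{H,\bar g_0}$ is neither free nor discrete. As an infinite normal subgroup of the lattice $\Delta'$, the group $H$ is Zariski dense in $\PSL_2(\C)$, viewed as a real algebraic group. The Lie algebra of the closure of $\gen{H,\bar g_0}$ is nonzero and is normalised by $H$. It is thus an ideal, and so it is the whole Lie algebra.

The element $\bar g_1^P$ is conjugate in $\Delta$ to $t^{NP}$, which acts centrally on $X$. Hence $\bar g_1^P\in\Delta'$ and $\ell(\bar g_1^P)=NP\ne0$. Since $H$ is the kernel of $\ell$ on $\Delta'$, the group $\gen{H,\bar g_1}$ has finite index in $\Delta$. It contains $\gen{\bar p,\bar g_1}\cong\Z^2$, so it is not free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognition}]
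We reduce from the problem of Proposition~\ref{prop:auto}. Given $\sigma$, test whether it is admissible; this involves only a bounded number of the $\sigma_k$. If it is not, then it has an event, and we output $\{p\}$. Otherwise we output the generators of $H$ together with $\bar g_0$. By Lemmas \ref{lem:yes} and \ref{lem:no}, the group generated by the output satisfies (1) if $\sigma$ has an event, and satisfies (2) if it does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{membership}]
Let $\sigma$ be admissible. By Lemmas \ref{lem:yes} and \ref{lem:no}, the following are equivalent: $\sigma$ has an event; $\bar p\notin H$; the group $\gen{H,\bar g_1}$ is free; the group $\gen{H,\bar g_1}$ has infinite index in $\Delta$. For the last condition we use the fact that a lattice has empty domain of discontinuity. If $\sigma$ is not admissible, then we output the subgroup $\gen p$, and for problem (1) also the element $t$.
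\end{proof}

\section{Remaining questions}

Theorem~\ref{recognition} is a lower bound, and it does not settle whether discreteness is decidable for algebraic entries. Our reduction works with one field and one lattice, which we have shown to exist but have not computed. We do not know whether one can take $K=\Q(i)$. The number of generators in our examples grows with the input, so the complexity of the two-generator problem also remains open.

\end{document}
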